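\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Irreducible divisors with C-hyperbolic complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a projective manifold of dimension at least two, every
sufficiently ample linear system has a reduced and irreducible member whose
complement is C-hyperbolic. In $\PP^n$ there are such hypersurfaces of every
even degree $d\ge 2n+2$ and of every odd degree $d\ge\max(887,\,4n+317)$.
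The plane curves of Dethloff and Zaidenberg account for $n=2$ and $d$ even.
We also give a plane curve of degree $27$ with this property.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the linear systems that contain an irreducible
divisor with C-hyperbolic complement. Following Kobayashi \cite{Ko}, we say
that a complex manifold is {\it C-hyperbolic} when, on one of its unramified
coverings, the bounded holomorphic functions separate points.

This is a much more restrictive condition than Kobayashi hyperbolicity. The
complement of a general hypersurface of high degree in a projective manifold
is Kobayashi hyperbolic, by Brotbek and Deng \cite{BD}. Recently Guo, Hou and
Xie \cite{GHX} proved the same for almost every hypersurface of degree
$d\ge 2n+1$ in $\PP^n$, for $n$ large. On the other hand, if $D\subset\PP^n$,
$n\ge2$, is irreducible and its general plane section is smooth or nodal,
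then $\pi_1(\PP^n\setminus D)$ is finite by the Fulton--Deligne theorem
\cite{De}. In that case every bounded holomorphic function on the universal
covering is constant. So the divisors we are looking for are special, and
one cannot hope to reach them by smoothing reducible ones.

Reducible examples abound: Griffiths \cite{Gr} showed, by means of
simultaneous uniformization, that every projective manifold has Zariski open
subsets covered by bounded domains. Irreducible plane curves with hyperbolic
complements were obtained as dual curves by Carlson and Green \cite{CG}.
Dethloff and Zaidenberg \cite{DZ} took up the problem of describing the plane
curves with C-hyperbolic complements, and produced irreducible ones of each
even degree $d\ge6$. The restriction on parity is inherent in the use of
duals of immersed curves (see Remark \ref{parity}). To our knowledge, the
odd degrees have remained open, and no existence theorem was available for
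a prescribed linear system on an arbitrary projective manifold.

Our main result (Theorem \ref{main}) settles the existence problem for all
sufficiently ample systems. Namely, if $X$ is a projective manifold of
dimension $n\ge2$, there is a line bundle $A_0$ such that for every nef line
bundle $N$ the system $|A_0+N|$ contains a reduced and irreducible divisor
with C-hyperbolic complement. In particular, this holds for $|dL|$ whenever
$L$ is ample and $d\gg0$. If $L$ is very ample, then
$d\ge\max(925,\,8n+333)$ is enough (Proposition \ref{veryample}). For
$X=\PP^n$ we obtain all even $d\ge2n+2$ and all odd
$d\ge\max(887,\,4n+317)$ (Theorem \ref{Pn}). The linear order of growth in
$n$ is the best possible (Remark \ref{lower}). The constants are not claimed
to be sharp, and we do not determine the least odd degree that occurs.

As in \cite{Gr}, the bounded functions come from Teichm\"uller space; the
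criterion we use is given in \S\ref{sec-families}. In \S\ref{sec-curves} we
study the curves cut out in $\PP^1\times\PP^2$ by two conic bundles. (The
description of tetragonal curves as complete intersections in scrolls is
well known; see Schreyer \cite{Sch}.) Their discriminant is irreducible, and
its two partial degrees can be made consecutive integers. This is what
removes all congruence conditions on the class of the divisor. In
\S\ref{sec-general} we pull the discriminant back to an arbitrary manifold,
and in \S\ref{sec-Pn} we treat projective space.

We write line bundles additively. A divisor is called {\it integral} if it is
reduced and irreducible.

\section{Families of curves and pull-backs of hypersurfaces}
\label{sec-families}

Consider a smooth proper holomorphic family $\{C_u\}_{u\in U}$ of curves of
genus $g\ge2$, possibly with a marked point, over a connected complex
manifold $U$. We call it {\it faithful} if the only isomorphisms
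$C_u\to C_v$, $u,v\in U$, are the identity maps with $u=v$. When there is a
marked point, isomorphisms are required to respect it.

\begin{prop}\label{faithful}
The base of a faithful family is C-hyperbolic.
\end{prop}

\begin{proof}
The family is locally trivial in the differentiable category. Hence the
pairs $(u,\mu)$, where $\mu$ is an isotopy class of markings of $C_u$, form an
unramified covering of $U$. Let $\widehat U$ be one of its components. The
classifying map from $\widehat U$ to the Teichm\"uller space is holomorphic,
and the latter is a bounded domain by the Bers embedding
\cite[Ch.~6]{Hu}. Suppose that $(u,\mu)$ and $(v,\nu)$ have the same image.
Then some isomorphism $C_u\to C_v$ carries $\mu$ to $\nu$. By faithfulness
$u=v$ and this isomorphism is the identity, so $\mu=\nu$. Thus the
coordinates of the bounded domain separate the points of $\widehat U$.
\end{proof}

To see that our divisors are integral, we use Bertini's theorem in the
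following form \cite[Th.~6.3]{Jo}. If $Y$ is an integral complex variety and
$Y\to\PP^M$ is a morphism whose image has dimension at least $2$, then the
scheme-theoretic preimage of a general hyperplane is integral.

\begin{lem}\label{bertini}
Let $L_1,\dots,L_r$ be very ample line bundles on a projective manifold $X$
of dimension $n\ge2$, and let $\Sigma$ be an integral divisor in the total
space of $\mathcal E=L_1\oplus\dots\oplus L_r$. Then the sections $s$ for
which $s^*\Sigma$ is an integral divisor on $X$ are Zariski dense in
$H^0(X,\mathcal E)$.
\end{lem}

\begin{proof}
Let $w$ be the tautological section of the pull-back of $L_r$ to its own total
space. Together with $H^0(X,L_r)$, it embeds this total space in a
projective space, as the cone over $X$ without its vertex. A general
hyperplane has an equation $w=s_r(x)$ with $s_r\in H^0(X,L_r)$.

We have $\dim\Sigma=n+r-1$, and the fibres of $\mathcal E\to L_r$ have
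dimension $r-1$. So the image of $\Sigma$ in $L_r$ has dimension at least
$n\ge2$. By Bertini's theorem, for general $s_r$ the intersection
$\Sigma\cap\{w=s_r(x)\}$ is an integral divisor in
$\{w=s_r(x)\}\simeq L_1\oplus\dots\oplus L_{r-1}$. We conclude by induction
on $r$.
\end{proof}

\section{Complete intersection curves in $\PP^1\times\PP^2$}
\label{sec-curves}

Set $P=\PP^1\times\PP^2$ and $\Gamma=\PGL_2(\C)\times\PGL_3(\C)$, so that
$\dim\Gamma=11$. For $k\ge1$ we let
$$V_k=H^0(P,\cO(k,2)),\qquad \dim V_k=6(k+1),$$
and we denote by $\PP(V_k)$ the space of lines in $V_k$. A pair
$(F,G)\in V_k\times V_l$ will be called {\it regular} if the scheme
$C=\{F=G=0\}$ is smooth of dimension one. Being a complete intersection of
ample divisors, $C$ is then connected.

Let $f$ and $h$ be the classes of $\cO(1,0)$ and $\cO(0,1)$; we have
$f^2=h^3=0$ and $fh^2=1$. Then $f\cdot C=4$ and $h\cdot C=2(k+l)$, and
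adjunction gives
\begin{equation}\label{can}
K_C=\cO_C(k+l-2,\,1),\qquad 2g(C)-2=6(k+l)-8.
\end{equation}
The ideal of $C$ has the resolution
\begin{equation}\label{koszul}
0\to\cO(-k-l,-4)\to\cO(-k,-2)\oplus\cO(-l,-2)\to I_C\to0.
\end{equation}

\begin{prop}\label{disc}
For $k,l\ge1$, the non-regular pairs are the zeros of an irreducible
bihomogeneous polynomial $\Delta(F,G)$, and
\begin{equation}\label{degrees}
\deg_F\Delta=20k+19l-12,\qquad \deg_G\Delta=19k+20l-12.
\end{equation}
For general $F$, the polynomial $\Delta(F,\cdot\,)$ is irreducible as well.
\end{prop}

\begin{proof}
Consider the variety $I\subset P\times\PP(V_k)\times\PP(V_l)$ of triples
$(x,F,G)$ such that $F(x)=G(x)=0$ and the differentials $dF(x)$, $dG(x)$ are
linearly dependent. The spaces $V_k$ and $V_l$ generate the $1$-jets at each
point, and the $2\times3$ matrices of rank at most one form an irreducible
variety of codimension $2$. Hence $I$ is a fibre bundle over $P$ with
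irreducible fibres of codimension $4$. Its image $Z$ in
$\PP(V_k)\times\PP(V_l)$ is the locus of non-regular pairs. Thus $Z$ is
closed, irreducible and of codimension at least one.

For general $F$ the surface $S=\{F=0\}$ is smooth and connected. The fibre
of $Z$ over $[F]$ is the dual variety $S^\vee$ of $S$, embedded by $V_l$; it
is irreducible. By the class formula \cite[Ch.~2, \S3]{GKZ}, the number
$$\delta=e(S)-2e(C)+(lf+2h)^2\cdot S$$
is the degree of $S^\vee$ if $S^\vee$ is a hypersurface, and is zero
otherwise. Here $e$ is the Euler characteristic and $C$ is a smooth
hyperplane section. Since $c_1(P)=2f+3h$, $c_2(P)=6fh+3h^2$ and $S$ has class
$kf+2h$, we find
\begin{align*}
e(S)&=c_2(P)\cdot S-c_1(P)\cdot S^2+S^3\\
&=(3k+12)-(12k+8)+12k=3k+4.
\end{align*}
Also $(lf+2h)^2\cdot S=4k+8l$, and $e(C)=8-6(k+l)$ by (\ref{can}). Therefore
$\delta=19k+20l-12>0$.

It follows that $Z$ is a hypersurface. Let $\Delta$ be its irreducible
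equation. In characteristic zero the general fibre of $Z\to\PP(V_k)$ is
reduced, so $\Delta(F,\cdot\,)$ is the irreducible equation of $S^\vee$. This
proves the last assertion and the second formula in (\ref{degrees}). The
first one follows by exchanging the roles of $F$ and $G$. Both degrees being
positive, $\Delta$ also vanishes when $F=0$ or $G=0$.
\end{proof}

\begin{prop}\label{iso}
Let $l>k\ge2$, and let $C$ and $C'$ be the curves of two regular pairs
$(F,G)$ and $(F',G')$. Then each isomorphism $\varphi:C\to C'$ is the
restriction of an element of $\Gamma$ which carries the divisor $\{F=0\}$ to
the divisor $\{F'=0\}$.
\end{prop}

\begin{proof}
Put $m=k+l-2\ge3$. The projection $p:C\to\PP^1$ is finite of degree $4$. A
reduced fibre of $p$ consists of four points forming the complete
intersection of two conics, so no three of them are collinear.

We first show that $p$ is the only morphism $C\to\PP^1$ of degree $4$, up to
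automorphisms of $\PP^1$. Let $q$ be such a morphism. A general fibre $T$ of
$q$ consists of four distinct points, each lying in a reduced fibre of $p$.
Since $h^0(\cO_C(T))\ge2$, the Riemann--Roch theorem shows that $T$ fails to
impose independent conditions on $H^0(K_C)$. By (\ref{can}), it also fails
to do so on $H^0(P,\cO(m,1))$. Now binary forms of degree $m\ge3$ take
arbitrary values at the points of $p(T)$. Hence the points of $T$ in some
fibre of $p$ are linearly dependent in $\PP^2$. As no three points of this
fibre are collinear, $T$ is the whole fibre. So $q$ and $p$ have the same
general fibres, as required.

Applying this to the composition of $\varphi$ with the projection of $C'$,
we see that $\varphi$ covers an automorphism $\sigma$ of $\PP^1$. In
particular, $\varphi^*\cO_{C'}(1,0)\simeq\cO_C(1,0)$. Since
$\varphi^*K_{C'}\simeq K_C$, formula (\ref{can}) yields
$\varphi^*\cO_{C'}(0,1)\simeq\cO_C(0,1)$.

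The bundles $\cO(a,-1)$ and $\cO(a,-2)$ on $P$ have no cohomology, whatever
the integer $a$, and $\cO(-k-l,-3)$ has cohomology only in degree $3$. So
(\ref{koszul}) gives $H^i(I_C(0,1))=0$ for $i=0,1$. Thus the projection
$C\to\PP^2$ is given by a complete linear system, and likewise for $C'$.
Hence $\varphi$ also covers an automorphism $\tau$ of $\PP^2$, and
$\varphi$ is the restriction of $(\sigma,\tau)\in\Gamma$.

Finally, twisting (\ref{koszul}) by $\cO(k,2)$ and using $l>k$, we get
$H^0(I_C(k,2))=\C F$. Similarly $H^0(I_{C'}(k,2))=\C F'$. Therefore
$(\sigma,\tau)$ carries $\{F=0\}$ to $\{F'=0\}$.
\end{proof}

\begin{lem}\label{stab}
For $k\ge5$, the points of $\PP(V_k)$ with nontrivial stabilizer in $\Gamma$
form a constructible set of codimension at least $2k-9$.
\end{lem}

\begin{proof}
Since $\dim\Gamma=11$, it is enough to show that for
$(\sigma,\tau)\ne1$ in $\Gamma$, each eigenspace of a lift of
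$(\sigma,\tau)$ in $V_k$ has codimension at least $2k+2$.

Assume first that $\tau\ne1$. The eigenspaces of $\tau$ on ternary quadratic
forms have dimension at most $4$. Indeed, a $5$-dimensional space of
eigenvectors would define a $\tau$-invariant map
$\PP^2\dashrightarrow\PP^4$. This map is a projection of the Veronese surface
from a point. Its image is a nondegenerate surface, hence has degree at least
$3$, so the map is birational onto its image and $\tau=1$.

Now choose a $\sigma$-stable complete flag in the space of binary forms of
degree $k$. It induces a stable filtration of $V_k$ with $k+1$ quotients, on
each of which our operator is a scalar multiple of $\tau$ acting on quadratic
forms. So every eigenspace has dimension at most $4(k+1)$, that is,
codimension at least $2k+2$.

If $\tau=1$, then $\sigma\ne1$. On binary forms of degree $k$, the operator
$\sigma$ is either a single Jordan block or, in suitable coordinates,
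diagonal with different eigenvalues on consecutive monomials. In both cases
its eigenspaces have codimension at least $k/2$. The eigenspaces in $V_k$
then have codimension at least $3k\ge2k+2$.
\end{proof}

\begin{cor}\label{linear}
Let $l>k\ge5$ and $N=5l+k+4$. There is an integral hypersurface of degree
$19k+20l-12$ in $\PP^N$ whose complement carries a faithful algebraic family
of curves.
\end{cor}

\begin{proof}
Fix a general $F\in V_k$; by Lemma \ref{stab}, the point $[F]$ has trivial
stabilizer. Let $W\subset V_l$ be a complement to the subspace
$F\cdot H^0(P,\cO(l-k,0))$. Then
$$\dim W=6(l+1)-(l-k+1)=N+1.$$
The hypersurface $\Delta(F,G)=0$ in $V_l$ is invariant under adding multiples
of $F$ to $G$. By Proposition \ref{disc}, it therefore cuts on
$\PP(W)=\PP^N$ an integral hypersurface of the stated degree.

Over its complement we have the family of smooth curves $\{F=G=0\}$. By
Proposition \ref{iso}, an isomorphism between two of them is induced by an
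element of the stabilizer of $[F]$, hence by the identity of $P$. The two
curves are then the same divisor on $S=\{F=0\}$. Since $W$ injects into
$H^0(S,\cO_S(l,2))$, they correspond to the same point of $\PP(W)$.
\end{proof}

\section{Divisors on an arbitrary projective manifold}\label{sec-general}

Throughout this section $X$ is a connected projective manifold of dimension
$n\ge2$. We now let both equations of the curve vary with the point of $X$.

\begin{prop}\label{AB}
Let $k$ be an integer with $2k-9>n$, and put $\alpha=39k+7$. For any very
ample line bundles $A$ and $B$ on $X$, the system $|\alpha A+(\alpha+1)B|$
contains an integral divisor $D$ such that $X\setminus D$ carries a faithful
algebraic family of curves.
\end{prop}

\begin{proof}
Take $l=k+1$. By (\ref{degrees}), $\Delta$ has bidegree $(\alpha,\alpha+1)$.
Thus a pair of sections
$$F\in V_k\otimes H^0(X,A),\qquad G\in V_l\otimes H^0(X,B)$$
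gives a section $\Delta(F,G)$ of $\alpha A+(\alpha+1)B$. Let $D$ be its zero
scheme. Over $X\setminus D$ we have the family of smooth curves
$C_x=\{F(x)=G(x)=0\}\subset P$.

We claim that a general $F$ has the following property:
\begin{itemize}
\item[$(*)$] if $x,y\in X$, the forms $F(x)$ and $F(y)$ are nonzero, and
$\gamma\in\Gamma$ carries $[F(x)]$ to $[F(y)]$, then $x=y$ and $\gamma=1$.
\end{itemize}
For fixed $x\ne y$, the evaluation $F\mapsto(F(x),F(y))$ is surjective, since
$A$ is very ample. The pairs of nonzero forms whose classes lie in one
$\Gamma$-orbit have codimension at least $\dim V_k-12=6k-6$ in
$V_k\times V_k$. As $6k-6>2n=\dim(X\times X)$, a general $F$ admits no such
pair $x\ne y$. Next, for fixed $x$, Lemma \ref{stab} shows that the $F$ for
which $[F(x)]$ has nontrivial stabilizer form a set of codimension at least
$2k-9>n$. So a general $F$ admits no such point $x$. This proves the claim.

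By $(*)$ and Proposition \ref{iso}, the family $\{C_x\}$ is faithful.

The equation $\Delta=0$ defines a divisor $\Sigma$ in the total space of
$(V_k\otimes A)\oplus(V_l\otimes B)$. Locally over $X$ it is the product of
the base with the hypersurface $\{\Delta=0\}\subset V_k\times V_l$, and so it
is integral. By Lemma \ref{bertini}, $D=(F,G)^*\Sigma$ is an integral divisor
for a Zariski dense set of pairs $(F,G)$. This set contains a pair for which
$(*)$ holds.
\end{proof}

Since $\alpha$ and $\alpha+1$ are coprime, we arrive at our main result.

\begin{thm}\label{main}
Let $X$ be a projective manifold of dimension $n\ge2$. There is a line bundle
$A_0$ on $X$ such that, for every nef line bundle $N$, the system $|A_0+N|$
contains a reduced and irreducible divisor with C-hyperbolic complement. In
particular, so does $|dL|$ for any ample $L$ and all sufficiently large $d$.
\end{thm}

\begin{proof}
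Fix $k$ and $\alpha$ as in Proposition \ref{AB}. Choose a line bundle $H$
such that $H+N'$ is very ample for every nef $N'$. For instance, one can take
$H=K_X+(n+2)H_0$ with $H_0$ very ample \cite[Example 1.8.23]{La}.

The group $\Pic X/\alpha\Pic X$ is finite, because $\Pic^0X$ is divisible and
the N\'eron--Severi group is finitely generated. Choose very ample
representatives $B_1,\dots,B_r$ of its elements. Then choose $A_0$ so that
all the bundles
$$A_0-(\alpha+1)B_i-\alpha H,\qquad i=1,\dots,r,$$
are ample.

Let $M=A_0+N$ with $N$ nef, and let $B$ be the $B_i$ which represents the
class of $M$. Then $M-(\alpha+1)B=\alpha A$ for some line bundle $A$. The
bundle
$$\alpha(A-H)=\bigl(A_0-(\alpha+1)B-\alpha H\bigr)+N$$
is ample. So $A-H$ is nef, and $A$ is very ample. Since
$M=\alpha A+(\alpha+1)B$, Propositions \ref{AB} and \ref{faithful} provide
the required divisor. For the last assertion, note that $dL-A_0$ is nef when
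$d$ is large.
\end{proof}

For the multiples of a very ample bundle, the bound can be made to depend
only on the dimension. We use the following elementary computation.

\begin{lem}\label{numbers}
Every integer $d\ge925$ can be written as $d=19k+20l-12$ with $l>k\ge5$ and
$$5l+k+4\ge(d-332)/4.$$
Every odd integer $d\ge887$ can be written in this way with
$5l+k+4\ge(d-317)/4$.
\end{lem}

\begin{proof}
Choose $k$ with $5\le k\le24$ and $k\equiv-d-12\pmod{20}$. If $d$ is odd, so
is $k$, and then $k\le23$. The number $l=(d+12-19k)/20$ is an integer. It
exceeds $k$ exactly when $d>39k-12$, and the right side equals $924$ for
$k=24$ and $885$ for $k=23$. Finally, $5l+k+4=(d+28-15k)/4$.
\end{proof}

\begin{prop}\label{veryample}
If $L$ is very ample on $X$ and $d\ge\max(925,\,8n+333)$, then $|dL|$
contains an integral divisor with C-hyperbolic complement.
\end{prop}

\begin{proof}
Lemma \ref{numbers} and Corollary \ref{linear} give an integral hypersurface
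$\{R=0\}$ of degree $d$ in $\PP^N$, with $N>2n$, whose complement carries a
faithful family. As $N>2n$, general sections $s_0,\dots,s_N$ of $L$ define an
injective morphism $X\to\PP^N$. By Lemma \ref{bertini}, applied to the divisor
$R=0$ in $L^{\oplus(N+1)}$, we can choose them so that
$D=\{R(s_0,\dots,s_N)=0\}$ is an integral divisor. The pull-back of the
family to $X\setminus D$ is faithful, and Proposition \ref{faithful} applies.
\end{proof}

\section{Hypersurfaces in $\PP^n$}\label{sec-Pn}

For completeness we begin with the even degrees. The construction is the
classical one by duals of curves, which goes back to Zariski; for $n=2$ see
\cite{CG,DZ}.

\begin{prop}\label{even}
For $n\ge2$ and $m\ge n+1$, there is an integral hypersurface of degree $2m$
in $\PP^n$ with C-hyperbolic complement.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve with origin $0$. The non-reduced members of
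$|m\cdot0|\simeq\PP^{m-1}$ form the dual variety $D$ of the elliptic normal
curve of degree $m$. It is an irreducible hypersurface, of degree $2m$ by the
Riemann--Hurwitz formula.

Let $J=\{(x_1,\dots,x_m)\in E^m:\sum x_i=0\}$. The homomorphism
$$\psi:J\to E^{m-1},\qquad \psi(x)=(x_1-x_m,\dots,x_{m-1}-x_m),$$
is an isogeny. Hence $Y=\psi^{-1}\bigl((E\setminus\{0\})^{m-1}\bigr)$ is
covered by the polydisc. The points of $J$ with pairwise distinct coordinates
form an open subset of $Y$, which is an unramified covering of
$\PP^{m-1}\setminus D$. So $\PP^{m-1}\setminus D$ is C-hyperbolic.

This property passes to submanifolds. It remains to intersect with a general
linear subspace of dimension $n$ and to apply Bertini's theorem.
\end{proof}

\begin{thm}\label{Pn}
Let $n\ge2$. Suppose that $d$ is even and $d\ge2n+2$, or that $d$ is odd and
$d\ge\max(887,\,4n+317)$. Then there is a reduced and irreducible
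hypersurface of degree $d$ in $\PP^n$ whose complement is C-hyperbolic.
\end{thm}

\begin{proof}
The even case is Proposition \ref{even}. For odd $d$, Lemma \ref{numbers},
Corollary \ref{linear} and Proposition \ref{faithful} give an integral
hypersurface of degree $d$ with C-hyperbolic complement in $\PP^N$, where
$N\ge n$. Its section by a general linear subspace $\PP^n\subset\PP^N$ has
the same properties.
\end{proof}

\begin{rem}\label{parity}
The complement of the dual of an immersed curve has a finite covering whose
monodromy takes each meridian to a transposition. This is impossible for a
hypersurface of odd degree $d$, since the product of $d$ meridians in a
general line is trivial. Thus the odd case of Theorem \ref{Pn} cannot be
reached by the method of Proposition \ref{even}.
\end{rem}

\begin{rem}\label{lower}
The degree has to grow at least linearly with $n$. Indeed, let $D$ have
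degree $d\le n$, and let $1+a_1+\dots+a_d=0$ be its affine equation centred at
a point outside $D$, with $a_i$ homogeneous of degree $i$. The $d-1$ equations
$a_i=\binom{d}{i}(a_1/d)^i$, $2\le i\le d$, have a common zero in
$\PP^{n-1}$. The corresponding line meets $D$ at a single point, so
$\PP^n\setminus D$ contains a copy of $\C$.
\end{rem}

Some odd degrees far below the bound of Theorem \ref{Pn} do occur.

\begin{ex}\label{27}
{\it There is an irreducible plane curve of degree $27$ with C-hyperbolic
complement.}

Fix a point $p\in\PP^2$, and let $H_p\simeq\PP^{13}$ be the hyperplane of
plane quartics through $p$. The discriminant of quartics has degree $27$;
let $D_p$ be its restriction to $H_p$. The members of $H_p$ having a singular
point other than $p$ form an irreducible set, and those singular at $p$ have
codimension $2$. So $D_p$ is irreducible. At a quartic whose only singularity
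is a node $x\ne p$, the discriminant is smooth, with tangent hyperplane
$H_x\ne H_p$. So $D_p$ is reduced.

Over $H_p\setminus D_p$ we have a family of pointed curves $(C,p)$ of genus
$3$. They are canonically embedded, so the isomorphisms between them are
induced by the $6$-dimensional stabilizer of $p$ in $\PGL_3(\C)$. The pairs
of distinct isomorphic members therefore form a set of dimension at most
$19$, whereas containing two given points is a condition of codimension $22$
on a plane in $H_p$. Further, the non-hyperelliptic curves of genus $3$ with a
nontrivial automorphism depend on $4$ moduli, and such an automorphism has
finitely many fixed points. Hence the members $(C,p)$ with a nontrivial
automorphism form a set of dimension at most $4+6=10$, which a general plane
in $H_p$ does not meet.

Consequently, for a general plane $\Pi\subset H_p$ the family is faithful
over $\Pi\setminus D_p$. By Bertini's theorem and Proposition \ref{faithful},
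the curve $\Pi\cap D_p$ is as required.
\end{ex}

\begin{thebibliography}{GHX}

\bibitem[BD]{BD} D. Brotbek and Y. Deng, {\it Kobayashi hyperbolicity of the
complements of general hypersurfaces of high degree}, Geom. Funct. Anal.
{\bf 29} (2019), 690--750.

\bibitem[CG]{CG} J. A. Carlson and M. Green, {\it A Picard theorem for
holomorphic curves in the plane}, Duke Math. J. {\bf 43} (1976), 1--9.

\bibitem[De]{De} P. Deligne, {\it Le groupe fondamental du compl\'ement d'une
courbe plane n'ayant que des points doubles ordinaires est ab\'elien
(d'apr\`es W. Fulton)}, S\'eminaire Bourbaki 1979/80, Exp. 543.

\bibitem[DZ]{DZ} G. Dethloff and M. Zaidenberg, {\it Plane curves with
hyperbolic and C-hyperbolic complements}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 29} (1996), 749--778.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
{\it Discriminants, Resultants, and Multidimensional Determinants},
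Birkh\"auser, 1994.

\bibitem[Gr]{Gr} P. A. Griffiths, {\it Complex-analytic properties of certain
Zariski open sets on algebraic varieties}, Ann. of Math. (2) {\bf 94} (1971),
21--51.

\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, {\it Kobayashi hyperbolicity
conjecture}, preprint, 2026, arXiv:2612.13488.

\bibitem[Hu]{Hu} J. H. Hubbard, {\it Teichm\"uller Theory and Applications to
Geometry, Topology, and Dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[Jo]{Jo} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et
applications}, Progr. Math. {\bf 42}, Birkh\"auser, 1983.

\bibitem[Ko]{Ko} S. Kobayashi, {\it Hyperbolic Complex Spaces}, Grundlehren
Math. Wiss. {\bf 318}, Springer, 1998.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[Sch]{Sch} F.-O. Schreyer, {\it Syzygies of canonical curves and
special linear series}, Math. Ann. {\bf 275} (1986), 105--137.

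\end{thebibliography}

\end{document}
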